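\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pa}{\partial}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title{Quasi-polynomial solutions of the $(2+1)$-dimensional nonlinear
Schr\"odinger equation and their extension to the toroidal hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solutions of the three lowest Hirota equations of the
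$(2+1)$-dimensional nonlinear Schr\"odinger hierarchy that are
quasi-polynomial in $y$ are classified. Their dependence on the other
variables is only assumed to be locally meromorphic. Each solution is a
Hankel determinant, a Darboux transform of a travelling wave, or a Darboux
transform of a modulated plane wave. The first two families extend to the
whole toroidal hierarchy within the same class of functions, and the third
does not. Every solution that satisfies the reality condition and vanishes
as $y\to+\infty$ is a double Wronskian.
\end{abstract}

\section{Introduction}

One of the simplest integrable extensions of the nonlinear Schr\"odinger
(NLS) equation to two space dimensions is
\begin{equation}\label{real}
\ii u_T+u_{XY}+2u\,\pa_X^{-1}(|u|^2)_Y=0 .
\end{equation}
It goes back to Calogero and Degasperis \cite{CD} and Zakharov \cite{Za},
and it is a reduction of the self-dual Yang--Mills equation \cite{St}.
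In complex variables its Hirota form \cite{St,SOM} reads
\begin{equation}\label{hirota}
\begin{gathered}
D_x^2F\cdot F=2G\tG,\\
(D_xD_y-D_t)\,G\cdot F=0,\qquad (D_xD_y+D_t)\,\tG\cdot F=0 .
\end{gathered}
\end{equation}
One recovers \eqref{real} with $x=-\ii X$, $y=Y$, $t=T$, $\tG=-\bar G$ and
$u=G/F$.

Kakei, Ikeda and Takasaki \cite{KIT} embedded \eqref{hirota} in an infinite
hierarchy. Building on \cite{Bi,ISW,IT}, they showed that elements of the
toroidal group of $\mathfrak{sl}_2$ give $\tau$-functions of this
hierarchy. They also constructed double Wronskian solutions and solutions
of Atiyah--Ward type. The construction was extended to $\mathfrak{sl}_\ell$
by Wu and Yang \cite{WY} and to level $-1$ by Yang \cite{Ya}. Li, Maruno
and Zhang \cite{LMZ} recently obtained solutions of \eqref{real} by the
Cauchy matrix method. All these results go in one direction: algebraic data
give solutions of the hierarchy, and those solve the lowest equations.

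Our aim is to prove the converse, starting from the three equations
\eqref{hirota} alone. We assume that $F,G,\tG$ are
\emph{quasi-polynomials} in $y$, that is, finite sums of terms
$a(x,t)y^j\ee^{\gamma y}$ with constant $\gamma\in\IC$. The coefficients
$a(x,t)$ are arbitrary local meromorphic functions, and poles may collide.
This class contains the $\tau$-functions in the Fock space of \cite{KIT},
the multi-solitons with constant eigenvalues, and solutions with polynomial
$\tau$-functions, on zero and on non-zero backgrounds. We prove three
statements.
\begin{itemize}
\item Every such solution comes from a solution of \emph{linear} equations
by a finite determinant formula. There are exactly three types
(Theorem~\ref{thm:main} and Proposition~\ref{prop:wronski}).
\item For two of the types the solution extends to the whole hierarchy
within the class of ratios of quasi-polynomials. For the third it never
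does (Theorem~\ref{thm:ext}).
\item For the real equation \eqref{real} with $u\to0$ as $Y\to+\infty$, the
double Wronskians of \cite{KIT} are the only solutions in the class
(Corollary~\ref{cor:real}).
\end{itemize}

We know of no earlier completeness theorem for \eqref{hirota}. The closest
results concern other equations: the rational solutions of the KP equation
and hierarchy \cite{Kr,Sh,Wi}, the polynomial $\tau$-functions of the AKNS
hierarchy \cite{KL}, and its elliptic solutions \cite{GW}. Atiyah's
description of rational curves in loop groups \cite{At} is related as well.
Several of our tools are classical. These are the Toda chain of B\"acklund
transformations and its solution by Hankel determinants \cite{LSY,Le}, the
Painlev\'e balance at a movable pole \cite{JB}, and the formal resolvent
\cite{Di}. The idea of reading a finite linear system off the poles of a
wave function is Krichever's \cite{Kr}. The new steps are a concavity
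property of Newton polytopes along the Toda chain, a factorization of the
resolvent that avoids any integration in $y$, and the analysis of the
exceptional third type.

Section 2 fixes the setting and states the classification. Section 3
studies the Toda chain, and Section 4 constructs the Darboux matrix. In
Section 5 we derive the determinant formula and treat the hierarchy and the
reality condition. Section 6 lists what remains open.

\section{Formulation of the problem}

\subsection{Linear problem and hierarchy}

With $\rho=\log F$, $u=G/F$ and $v=\tG/F$, equations \eqref{hirota} become
\begin{equation}\label{pde}
uv=\rho_{xx},\qquad u_t=u_{xy}+2\rho_{xy}u,\qquad
-v_t=v_{xy}+2\rho_{xy}v .
\end{equation}
They are unchanged if $F,G,\tG$ are multiplied by a \emph{trivial factor}
$\kappa=\ee^{\vartheta(t)x}\kappa_0(y,t)$. They are also invariant under the
\emph{reflection} $(G,\tG,t)\mapsto(\tG,G,-t)$.

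Put $\sigma=\diag(1,-1)$, $\nabla=\pa_t-\lambda\pa_y$ and
\begin{equation}\label{lax}
U=\frac{\lambda\sigma}{2}+V,\quad
V=\begin{pmatrix}0&u\\-v&0\end{pmatrix},\quad
C=A_y,\quad
A=\begin{pmatrix}\rho_x&u\\v&-\rho_x\end{pmatrix}.
\end{equation}
The linear problem $\Psi_x=U\Psi$, $\nabla\Psi=C\Psi$ is compatible when
\begin{equation}\label{zc}
\nabla U-C_x+[U,C]=0 .
\end{equation}
The off-diagonal entries of \eqref{zc} are the last two equations of
\eqref{pde}. The diagonal entries are the $y$-derivative of the first.

A \emph{wave matrix} is a series $W=I+\sum_{j\ge1}w_j\lambda^{-j}$ with
\begin{equation}\label{wave}
W_x=UW-W\lambda\sigma/2,\qquad \nabla W=CW .
\end{equation}
These are the cases $n=1$ of the hierarchy of \cite{KIT},
\begin{equation}\label{sato}
\pa_{x_n}W=-\bigl[\tfrac12\lambda^nW\sigma W^{-1}\bigr]_{<0}W,\qquad
\pa_{y_n}W=\bigl[\lambda^nW_{y_0}W^{-1}\bigr]_{<0}W,
\end{equation}
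with $(x,y,t)=(x_1,y_0,y_1)$. We scale $x_n$ as in the bilinear identities
of \cite{KIT}.

\subsection{Quasi-polynomials}

Let $K$ be the field of meromorphic functions of $(x,t)$ on a polydisc, and
let $k\subset K$ consist of those that depend only on $t$. For a finitely
generated subgroup $\Gamma\subset\IC$ put
\begin{equation}
R=\bigoplus_{j\ge0,\ \gamma\in\Gamma}K\,y^j\ee^{\gamma y}
\ \cong\ K[y,z_1^{\pm1},\dots,z_d^{\pm1}],\qquad \IF=\operatorname{Frac}R .
\end{equation}
The ring $R$ is a unique factorization domain with units
$a\ee^{\gamma y}$, $a\in K^\times$. We shrink the polydisc and enlarge
$\Gamma$ when convenient. From now on a \emph{solution} is a triple
$(\tG,F,G)\in\IF^3$ with $F\ne0$ that satisfies \eqref{hirota}.

\medskip\noindent\textbf{Degrees.}
The \emph{Newton polytope} of $g\in R$ is the convex hull of its exponents
$(j,\gamma)$ in $(\IZ\times\Gamma)\otimes\IR$. For a linear form $\omega$
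on this space, $\deg_\omega g$ is the maximum of $\omega$ on the polytope.
It is additive under products and so extends to $\IF$. The derivations
$\pa_x$ and $\pa_t$ do not raise $\deg_\omega$. Neither does $\pa_y$ when
$\omega(1,0)\ge0$. Clearly
\begin{equation}\label{liouville}
g\in R,\quad \deg_\omega g\le0\ \text{ whenever }\omega(1,0)\ge0
\quad\Longrightarrow\quad g\in K .
\end{equation}

Fix one form $\omega_0$ that is injective on $\IZ\times\Gamma$ and has
$\omega_0(1,0)>0$. Each non-zero element of $\IF$ then has a leading term.
If $\deg_{\omega_0}g\le0$, there is a unique $g^\infty\in K$ with
$\deg_{\omega_0}(g-g^\infty)<0$. We call it the \emph{limit} of $g$. Taking
limits commutes with $\pa_x$ and $\pa_t$, and $(g_y)^\infty=0$.

\medskip\noindent\textbf{Primes.}
Let $p$ be a prime of $R$. If $p$ divided $p_y$, the quotient would lie in
$K$ by \eqref{liouville}, and $p$ would be a unit. Hence $p\nmid p_y$. We
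call $p$ \emph{moving} if $p\nmid p_x$ and \emph{fixed} otherwise. If $p$
is fixed, then $p_x/p\in K$. After dividing $p$ by one of its coefficients
we have $p_x=0$, and we always normalize fixed primes in this way.

At a moving prime, $\pa_x$ lowers every non-zero order by exactly one. So
an element independent of $x$ has order zero there. At a fixed prime,
$\pa_x$ never lowers the order, and it acts on the residue field $K(p)$.
For matrices and for series in $\lambda^{-1}$, these notions are applied to
all entries and coefficients.

\subsection{Toda chain and classification}

The following B\"acklund transformation is well known for the NLS equation
\cite{LSY}.

\begin{lemma}\label{lem:toda}
Let $(u,v,\rho)$ satisfy \eqref{pde} with $u\ne0$. Then so do
\[
\hat u=u\bigl(uv+(\log u)_{xx}\bigr),\qquad \hat v=1/u,\qquad
\hat\rho=\rho+\log u .
\]
Moreover $T_x=\hat UT-TU$ and $\nabla T=\hat CT-TC$, where
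\begin{equation}\label{T}
T=\begin{pmatrix}-\lambda+u_x/u&-u\\1/u&0\end{pmatrix},\qquad \det T=1 .
\end{equation}
\end{lemma}

\begin{proof}
The relation $\hat u\hat v=\hat\rho_{xx}$ and the equation for $T_x$ follow
from the definitions and $uv=\rho_{xx}$. In the equation for $\nabla T$,
the $(2,2)$ entry is an identity. The off-diagonal entries reduce to
$(\log u)_t=u_{xy}/u+2\rho_{xy}$, and the $(1,1)$ entry reduces to its
$x$-derivative. Hence $(\hat U,\hat C)$ satisfies \eqref{zc}.
\end{proof}

Put $(\tau_{-1},\tau_0,\tau_1)=(\tG,F,G)$. Continue this sequence in each
direction, until a zero is met, by
\begin{equation}\label{toda}
\tau_{n+1}\tau_{n-1}=\tau_n\,\pa_x^2\tau_n-(\pa_x\tau_n)^2 .
\end{equation}
The indices $n$ with $\tau_n\ne0$ form an interval $J\ni0$. By
Lemma~\ref{lem:toda} and its reflection, $(\tau_{n-1},\tau_n,\tau_{n+1})$
is a solution for every $n\in J$. We call $(\tau_n)$ the \emph{Toda chain}
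of the solution.

We say that a solution is a \emph{Darboux transform} of another one,
marked by the superscript $0$, if there is a matrix
$\cD\in SL_2(\IF(\lambda))$ with $\cD=I+O(\lambda^{-1})$ such that
\begin{equation}\label{darboux}
\cD_x=U\cD-\cD U^0,\qquad \nabla\cD=C\cD-\cD C^0,
\end{equation}
and $q(\lambda)\cD$ is a polynomial in $\lambda$ for some monic
$q\in\IC[\lambda]$. Finally, put $H_{-1}=0$, $H_0=1$ and
$H_n=\det(\pa_x^{i+j}\varphi)_{0\le i,j<n}$.

\begin{theorem}\label{thm:main}
Every solution is of exactly one of the following types. The letters
$\alpha,\beta$ denote holomorphic functions of one variable, and $\varrho$
denotes a ratio of quasi-polynomials with constant coefficients.
\begin{itemize}
\item[\rm(A)] $J\ne\IZ$. Then, up to the reflection and a trivial factor,
$(\tG,F,G)=(H_{n-1},H_n,H_{n+1})$ for some $n\ge0$. Here $\varphi$ is a
finite sum, with constants $r$ and $\mu$,
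\begin{equation}\label{seed}
\varphi=\sum_{r,j}(y+t\pa_x)^j\,\ee^{ry}\alpha_{r,j}(x+rt)
+\sum_{\mu,j}(x+t\pa_y)^j\,\ee^{\mu x}\varrho_{\mu,j}(y+\mu t).
\end{equation}
\item[\rm(B)] $J=\IZ$, and $u$ has order zero at every fixed prime. Then
the solution is a Darboux transform of a travelling wave
\begin{equation}\label{bgB}
u^0=\ee^{ry}\alpha(x+rt),\qquad v^0=\ee^{-ry}\beta(x+rt).
\end{equation}
\item[\rm(C)] $J=\IZ$, and $u$ has a zero or a pole at some fixed prime.
Then the solution is a Darboux transform of a modulated plane wave
\begin{equation}\label{bgC}
u^0=\ee^{\mu x}\varrho(y+\mu t),\qquad v^0=c/u^0,
\end{equation}
where $\mu\in\IC$, $c\in\IC^\times$ and $\varrho$ is not a unit.
\end{itemize}
In {\rm(B)} and {\rm(C)} the function $F^0$ is independent of $y$ and
satisfies $(\log F^0)_{xx}=u^0v^0$.
\end{theorem}

The backgrounds \eqref{seed}--\eqref{bgC} all solve the linear equations
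$u_t=u_{xy}$ and $-v_t=v_{xy}$. The proof occupies Sections 3 and 4.

\section{Structure of the Toda chain}

\subsection{Orders at moving primes}

\begin{lemma}\label{lem:moving}
Let $p$ be a moving prime and $n\in J$. Then $\ord_p\tau_n\in\{0,1\}$. If
the order is $1$, then $\tau_{n\pm1}\ne0$ and $\ord_p\tau_{n\pm1}=0$.
\end{lemma}

\begin{proof}
It suffices to treat $n=0$. Suppose $m=\ord_pF\ne0$. Then $uv=\rho_{xx}$
has order $-2$. So $u,v\ne0$, and their orders $i,j$ satisfy $i+j=-2$. In
the equation $u_t/u=u_{xy}/u+2\rho_{xy}$, the left side has at most a
simple pole. The double pole on the right is
$\bigl(i(i-1)-2m\bigr)p_xp_y/p^2$, and $p\nmid p_xp_y$. Hence $i(i-1)=2m$,
and likewise $j(j-1)=2m$. Since $i+j\ne1$, we get $i=j=-1$ and $m=1$.
\end{proof}

For $n\in J$ we can therefore write
\begin{equation}\label{split}
\tau_n=h_nf_n ,
\end{equation}
where $h_n\in\IF$ is independent of $x$, and $f_n\in R$ is a unit times a
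product of distinct moving primes.

\subsection{Chains that break off}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(A)}]
After a reflection, $J$ has a least element $-n$. By
Lemma~\ref{lem:moving}, $f_{-n}$ is a unit. Since
$(\log\tau_{-n})_{xx}=0$, the function $\tau_{-n}$ is a trivial factor, and
we divide it out. Then $\varphi=\tau_{1-n}$ satisfies
\[
L\varphi=0,\qquad L=\pa_t-\pa_x\pa_y .
\]
The determinants $H_j$ satisfy \eqref{toda} by Sylvester's identity, so
$\tau_{j-n}=H_j$. It remains to prove \eqref{seed}. By \eqref{split},
$\varphi=g/h$ with $g,h\in R$ and $h_x=0$.

\emph{Step 1: there is a monic $q\in\IC[\lambda]$ with
$q(\pa_x)\varphi\in R$.}
Let $\varphi$ have a pole at $p$. This prime is fixed. Put
$\mu=p_t/p_y\in K(p)$, so that $\mu_x=0$. Suppose that $\psi=e/p^m$ has a
pole of order $m\ge1$, and that $L\psi$ has a pole of order at most $m$.
The terms of order $-m-1$ then give
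\begin{equation}\label{lead}
e_x\equiv\mu e\pmod p .
\end{equation}
Apply this to $\varphi$. The leading coefficient of $\pa_x^j\varphi$ is
$\mu^je$. The elements $\pa_x^j\varphi=(\pa_x^jg)/h$ span a
finite-dimensional $K$-space, so $\mu$ is algebraic over $K$. Its minimal
polynomial $q_p$ lies in $k[\lambda]$, because $\mu_x=0$.

Put $\varphi_s=q_p(\pa_x)^s\varphi$, so that
$L\varphi_s=s\,(\pa_tq_p)(\pa_x)\varphi_{s-1}$. The pole orders $m_s$ of
$\varphi_s$ at $p$ do not increase with $s$. If $m_s=m_{s-1}\ge1$, then
\eqref{lead} applies to $\varphi_s$ and gives $m_{s+1}<m_s$. Thus
$\varphi_s$ is regular at $p$ for large $s$.

It follows that the ideal $\{q\in k[\lambda]:q(\pa_x)\varphi\in R\}$ is not
zero. Let $q$ be its monic generator. Then
$q_t(\pa_x)\varphi=L\,q(\pa_x)\varphi\in R$, which forces $q_t=0$.

\emph{Step 2.} The operators $y+t\pa_x$ and $x+t\pa_y$ commute with $L$.
The element $\psi=q(\pa_x)\varphi\in R$ is killed by $L$. In its
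$\ee^{ry}$-component, the coefficient $e$ of the highest power $y^j$
satisfies $e_t=re_x$, so $e=\alpha(x+rt)$. Subtracting
$(y+t\pa_x)^j\ee^{ry}\alpha(x+rt)$ lowers this power. By induction, $\psi$
has the form of the first sum in \eqref{seed}.

Solving an ordinary differential equation $q(\pa)\tilde\alpha=\alpha$ for
each term, we find a sum $\varphi^{(1)}$ of the same form with
$q(\pa_x)\varphi^{(1)}=\psi$. Now $\varphi-\varphi^{(1)}$ is killed by
$q(\pa_x)$. It is therefore a sum of terms $x^j\ee^{\mu x}$ with
$x$-independent coefficients in $\IF$. The same induction, with $x$ and $y$
exchanged, gives the second sum.
\end{proof}

\subsection{Infinite chains}

\begin{proposition}\label{prop:polytope}
If $J=\IZ$, the factors in \eqref{split} can be chosen so that
\[
\tau_n=h_0\,h^nf_n,\qquad h_x=0,
\]
the $f_n$ satisfy \eqref{toda}, and all $f_n$ have the same Newton polytope
$P$. We may also assume that the leading term of $h$ is $y^j\ee^{ry}$ for
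some $j\in\IZ$ and $r\in\Gamma$.
\end{proposition}

\begin{proof}
With $e_n=h_{n+1}h_{n-1}/h_n^2$, equation \eqref{toda} reads
\[
e_nf_{n+1}f_{n-1}=f_n\,\pa_x^2f_n-(\pa_xf_n)^2 .
\]
Only fixed primes occur in $e_n$, and only moving primes occur in
$f_{n\pm1}$. Hence $e_n\in R$. Writing $s_n(\omega)=\deg_\omega f_n$, we
have
\begin{equation}\label{concave}
\deg_\omega e_n+s_{n+1}(\omega)+s_{n-1}(\omega)\le2s_n(\omega).
\end{equation}

Add \eqref{concave} for $\omega$ and $-\omega$. Since
$\deg_\omega e_n+\deg_{-\omega}e_n\ge0$, the widths
$s_n(\omega)+s_n(-\omega)$ form a concave sequence. A non-negative concave
sequence on $\IZ$ is constant. Hence equality holds in \eqref{concave}, and
$e_n$ is a monomial. The prime $y$ is fixed, so it divides no $f_n$. Taking
$\omega(j,\gamma)=-j$ now shows that $e_n$ is a unit.

It follows that $s_n=s_0+n(s_1-s_0)$ up to a linear function of $\omega$.
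Every $s_n$ is convex. Letting $n\to\pm\infty$, we see that $s_1-s_0$ is
both convex and concave, hence linear. So the polytopes of the $f_n$ are
translates of one another, by vectors $(0,\gamma)$ with $\gamma\in\Gamma$.

Move suitable factors $\ee^{\gamma y}$ from $f_n$ to $h_n$ to make the
polytopes equal. Then $e_n\in k^\times$. Rescaling the $f_n$ recursively by
elements of $k^\times$ gives $e_n=1$, that is, $h_n=h_0h^n$. A last
rescaling $f_n\mapsto c(t)^nf_n$ normalizes the leading term of $h$.
\end{proof}

Thus a solution is of type (B) if $h=\ee^{ry}$, and of type (C) if $h$ is
not a unit.

\section{Construction of the Darboux matrix}

In this section $J=\IZ$. We write
\[
f=f_0,\qquad a=f_1/f,\qquad b=f_{-1}/f,
\]
so that $u=ha$ and $v=b/h$. Let $U',V',A'$ be the matrices \eqref{lax} with
$u,v$ replaced by $a,b$. Let $U^\infty,V^\infty$ be the limits of $U',V'$,
and put $B=fV'$. By \eqref{toda},
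\begin{equation}\label{Bsq}
B^2=-f_1f_{-1}I\equiv f_x^2\,I\pmod f .
\end{equation}
Note that $f$ is coprime to $f_x$, being a product of distinct moving
primes.

\subsection{Factorization of the resolvent}

We recall the formal resolvent \cite{Di}.

\begin{lemma}\label{lem:res}
Let $a,b$ lie in a field with a derivation $\pa_x$. The equation
$S_x=[U',S]$ has an idempotent solution $\Pi=\diag(1,0)+O(\lambda^{-1})$
whose coefficients are universal differential polynomials in $a,b$. Every
solution that is a Laurent series in $\lambda^{-1}$ has the form
$s_1\Pi+s_2(I-\Pi)$, with scalar series $s_1,s_2$ independent of $x$.
\end{lemma}

\begin{proof}
The equations $m_x=-b-\lambda m-am^2$ and
$\tilde m_x=a+\lambda\tilde m+b\tilde m^2$ determine series
$m,\tilde m=O(\lambda^{-1})$ recursively. The gauge transformation by
$M=\bigl(\begin{smallmatrix}1&\tilde m\\m&1\end{smallmatrix}\bigr)$ turns
$U'$ into a diagonal matrix $\lambda\sigma/2+O(\lambda^{-1})$. In that
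gauge, comparison of leading terms shows that the off-diagonal part of a
solution vanishes. The diagonal part is independent of $x$. Take
$\Pi=M\diag(1,0)M^{-1}$.
\end{proof}

In particular, a gauge transformation $I+O(\lambda^{-1})$ between two such
operators conjugates their projectors.

\begin{proposition}\label{prop:formal}
There is a series $D'=I+O(\lambda^{-1})$ with
\begin{equation}\label{Dprime}
D'_x=U'D'-D'U^\infty,\qquad \det D'=1,\qquad (D')^\infty=I,
\end{equation}
such that all coefficients of $fD'$ lie in $R$ and have exponents in $P$.
\end{proposition}

\begin{proof}
\emph{Step 1: bounds for $\Pi$.} The coefficients of $\Pi$ are regular at
primes not dividing $f$. They have $\deg_\omega\le0$ for all $\omega$,
because $\deg_\omega a=\deg_\omega b=0$.

Let $p\mid f$. By Lemma~\ref{lem:moving}, the next potentials $f_2/f_1$ and
$f/f_1$ are regular at $p$, and so is their projector $\hat\Pi$. The
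$x$-equation in Lemma~\ref{lem:toda} uses only \eqref{toda}, so it applies
with $a$ in place of $u$. By Lemma~\ref{lem:res}, $T^{-1}\hat\Pi T$ equals
$\Pi$ or $I-\Pi$. The matrices $T^{\pm1}$ have at most simple poles at $p$,
so $\Pi$ has at most a double pole.

Hence the coefficients of $f^2\Pi$ lie in $R$ and have exponents in $2P$.
In particular the entries of $f^2\Pi$ belong to
\[
\hat R=R\otimes_K\cO,\qquad \cO=K[[\lambda^{-1}]] .
\]
This is a unique factorization domain. A prime $p$ of $R$ stays prime in
it, because $\hat R/p\hat R$ embeds in $(R/p)[[\lambda^{-1}]]$.

\emph{Step 2: the columns.} Divide the first column of $f^2\Pi$ by the
greatest common divisor of its entries. This gives a primitive vector
$\nu=(\nu_1,\nu_2)^t$ with $\nu\equiv(g,0)^t$ modulo $\lambda^{-1}$, where
$g\mid f^2$. The image of $\Pi$ is invariant under $\pa_x-U'$. So
$f(\pa_x-U')\nu=(\xi-\lambda f/2)\nu$ for a scalar $\xi$, that is,
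\begin{equation}\label{xi}
\xi\nu=f\nu_x-B\nu+\lambda f\,(0,\nu_2)^t .
\end{equation}
The right side lies in $\hat R^2$ and $\nu$ is primitive, so
$\xi\in\hat R$.

Let $p\mid f$. Modulo $p$, equation \eqref{xi} makes $\xi$ an eigenvalue of
$-B$. Thus $\xi\equiv\pm f_x$ by \eqref{Bsq}. Modulo $\lambda^{-1}$, the
first component of \eqref{xi} gives $\xi\equiv fg_x/g$, and this is
congruent to $(\ord_pg)f_x$ modulo $p$. Since $\ord_pg\ge0$, we conclude
that $\ord_pg=1$ and that the sign is $+$.

We may therefore normalize $g=f$. Moreover $\xi=f_x+f\xi'$ with
$\xi'\in\hat R$, so that
\begin{equation}\label{column}
(\pa_x-U')(\nu/f)=(\xi'-\lambda/2)\,\nu/f .
\end{equation}
In the same way, the second column of $f^2(I-\Pi)$ gives a primitive vector
$\tilde\nu\equiv(0,f)^t$ that satisfies an analogous equation.

\emph{Step 3: the exponents.} Put $\varepsilon=f^2/\det(\nu,\tilde\nu)$.
Then
\[
f^2\Pi=\varepsilon\,\nu\cdot(\tilde\nu_2,-\tilde\nu_1).
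\]
Both vectors are primitive, so $\varepsilon\in\hat R$. It divides $f^2$ and
is congruent to $1$ modulo $\lambda^{-1}$. Hence it is a unit, and it lies
in $\cO$.

Step 1 now gives $\deg_\omega\nu+\deg_\omega\tilde\nu\le2\deg_\omega f$ for
all $\omega$. Each term on the left is at least $\deg_\omega f$, as one
sees modulo $\lambda^{-1}$. So $\nu$ and $\tilde\nu$ have exponents in $P$.
The first component of \eqref{xi} then gives
$\deg_\omega\xi\le\deg_\omega f$ for all $\omega$, whence $\xi'\in\cO$. The
same holds for $\tilde\nu$.

Thus $Z=(\nu,\tilde\nu)/f$ satisfies $Z_x=U'Z+Z\Lambda$, with $\Lambda$
diagonal and independent of $y$. Also $\det Z=\varepsilon^{-1}\in\cO$. The
series $D'=Z(Z^\infty)^{-1}$ has all the required properties.
\end{proof}

\subsection{Rationality in the spectral parameter}

\begin{proposition}\label{prop:rational}
There is a non-zero $q\in K[\lambda]$ such that $qD'$ is a polynomial in
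$\lambda$.
\end{proposition}

\begin{proof}
Write $fD'=M=\sum_{j\ge0}M_j\lambda^{-j}$ and $E=B+f_xI$. Equation
\eqref{Dprime} says that
\[
EM=fN,\qquad N:=M_x-\tfrac12\lambda[\sigma,M]+MV^\infty .
\]
In particular the coefficients $N_j=EM_j/f$ of $N$ have entries in $R$.
Differentiate $EM=fN$ in $x$, eliminate $M_x$ by the definition of $N$, and
reduce modulo $f$. Since $EM\equiv0$, we get
\[
E_xM+EN+\tfrac12\lambda E\sigma M\equiv f_xN\pmod f .
\]
From $B\sigma=-\sigma B$ we have
$E\sigma M=\sigma(2f_x-E)M\equiv2f_x\sigma M$. Therefore
\begin{equation}\label{rec}
f_x\sigma M_{j+1}\equiv-E_xM_j-BN_j\pmod f .
\end{equation}

Suppose that $\sum_{j\ge1}c_jM_j=0$ is a finite relation with $c_j\in K$.
Then $\sum c_jN_j=0$. By \eqref{rec} and the coprimality of $f$ and $f_x$,
the matrix $\sum c_jM_{j+1}$ is divisible by $f$. Its exponents lie in $P$,
so it is $f$ times a matrix over $K$. That matrix vanishes, because
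$(M_j/f)^\infty=0$ for $j\ge1$.

The $M_j$ lie in a finite-dimensional $K$-space, so a non-trivial relation
exists. By the above, $\sum_jc_jM_{j+i}=0$ for all $i\ge0$. Take
$q=\sum c_j\lambda^j$.
\end{proof}

\subsection{Time evolution and the background}

Put $\ell=h_y/h$ and $\theta=h_t/h$, so that $\ell^\infty=r$ and
$\theta^\infty=0$. The gauge transformation by $\diag(h,1)$ turns $(U,C)$,
up to a scalar term, into $(U',C')$, where
\begin{equation}\label{Cprime}
C'=A'_y+\ell U'-\theta\sigma/2 .
\end{equation}
Equations \eqref{pde} become
\begin{equation}\label{ab}
\begin{aligned}
a_t&=a_{xy}+\ell a_x+(2\rho_{xy}-\theta)a,\\
b_t&=-b_{xy}+\ell b_x-(2\rho_{xy}-\theta)b .
\end{aligned}
\end{equation}
Taking limits shows that $a^\infty$ and $b^\infty$ are functions of $x+rt$.

We call a prime \emph{exceptional} if $h$ has a zero or a pole there. Such
primes are fixed, and they occur only in type (C). The next lemma shows
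that they all carry one and the same plane wave.

\begin{lemma}\label{lem:exc}
In type {\rm(C)} there are constants $\mu\in\IC$ and $c\in\IC^\times$ such
that
\begin{equation}\label{plane}
a_x\equiv\mu a,\qquad ab\equiv c\pmod p
\end{equation}
for every exceptional prime $p$. Moreover $\theta=\mu(\ell-r)$, so that
$h\ee^{-ry}$ is a function of $y+\mu t$.
\end{lemma}

\begin{proof}
At $p$ the functions $a,b$ are regular and non-zero, and $\rho_{xy}$ is
regular. The polar parts of \eqref{ab} give $a_x=\mu a$ and $b_x=-\mu b$ in
$K(p)$, with $\mu=p_t/p_y$. Thus $\mu$ and $c=ab\ne0$ are $x$-independent
elements of $K(p)$.

The traceless matrix $S=U'-\mu\sigma/2$ satisfies $S_x=[U',S]$ over $K(p)$.
By Lemma~\ref{lem:res},
\begin{equation}\label{S}
S\equiv s\,(2\Pi-I)\pmod p,\qquad
s=\tfrac12\sqrt{(\lambda-\mu)^2-4c}=\tfrac12\lambda+\cdots .
\end{equation}
Conjugate by $D'$, which is regular at $p$ and rational in $\lambda$. This
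shows that $s\,(2\Pi^\infty-I)$ is rational in $\lambda$ over $K(p)$.

Let $\pi\in1+\lambda^{-1}\cO$ be the $(1,1)$ entry of $2\Pi^\infty-I$. Then
$\pi^2$ is rational over $K(p)$ and is a series over $K$, so
$\pi^2\in K(\lambda)$. Since $s\pi$ is rational and $c\ne0$, the polynomial
$(\lambda-\mu)^2-4c$ is the product of the monic irreducible factors that
occur in $\pi^2$ with odd exponent. Hence this polynomial lies in
$K[\lambda]$ and does not depend on $p$. It is killed by $\pa_x$. It is
also killed by $\pa_t-r\pa_x$, because $\pi$ is. So $\mu$ and $c$ are
constants.

Finally $p$ divides $p_t-\mu p_y$, and the quotient lies in $K$ by
\eqref{liouville}. This holds for every prime in $h$. Hence
$\theta-\mu\ell$ lies in $K$ and equals its limit $-\mu r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(B)} and {\rm(C)}]
\emph{Step 1: the background.} We construct $U^\flat$, with potentials
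$a^\flat,b^\flat$ that depend only on $x+rt$. We also construct
$D^\flat\in SL_2(K(\lambda))$ with $D^\flat=I+O(\lambda^{-1})$ and
\begin{equation}\label{flat}
D^\flat_x=U^\flat D^\flat-D^\flat U^\infty,\qquad D^\flat_t=rD^\flat_x .
\end{equation}

In type (B), take $U^\flat=U^\infty$ and $D^\flat=I$.

In type (C), fix an exceptional prime $p$ and a generic value $t=t_0$.
Regard $y,z_1,\dots,z_d$ as independent variables. Since $p\nmid f$, the
hypersurface $p|_{t=t_0}=0$ contains a complex point at which $f|_{t=t_0}$
is not identically zero in $x$. Evaluate $D'$ and $U'$ at $t_0$ and at this
point. Equation \eqref{Dprime} survives, because it involves only $\pa_x$.
Now replace $x$ by $x+r(t-t_0)$. This gives \eqref{flat}, and \eqref{plane}
shows that
\[
a^\flat=a_0\,\ee^{\mu(x+rt)},\qquad b^\flat=c/a^\flat,\qquad
a_0\in\IC^\times .
\]

In both cases put $u^0=ha^\flat$ and $v^0=b^\flat/h$. This is a solution of
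the form \eqref{bgB}, or, by Lemma~\ref{lem:exc}, of the form \eqref{bgC}.
For it the matrix \eqref{Cprime} is $C^\flat=\ell U^\flat-\theta\sigma/2$.

\emph{Step 2: the $t$-equation.} Put $D=D'(D^\flat)^{-1}$, so that
$D_x=U'D-DU^\flat$. We claim that
\[
\mathcal X:=D^{-1}(C'D-\nabla D)-C^\flat
\]
vanishes. Each of its two terms forms with $U^\flat$ a pair satisfying
\eqref{zc}. Hence $\mathcal X_x=[U^\flat,\mathcal X]$.

At a moving prime, the coefficients of $\mathcal X$ have poles of bounded
order. The derivative $\pa_x$ would raise the largest order, while
$U^\flat$ is regular. So there is no pole.

At a fixed prime that is not exceptional, all terms are regular. At an
exceptional prime, Lemma~\ref{lem:exc} shows that $\mathcal X$ differs by a
regular term from
\[
\ell\,(D^{-1}SD-S^\flat),\qquad S^\flat=U^\flat-\mu\sigma/2 .
\]
Here $S^\flat=s\,(2\Pi^\flat-I)$ and $D^{-1}\Pi D=\Pi^\flat$. By \eqref{S}
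the bracket vanishes modulo $p$, and this cancels the simple pole of
$\ell$.

Thus the coefficients of $\mathcal X$ lie in $R$. They have
$\deg_\omega\le0$ whenever $\omega(1,0)\ge0$, so
$\mathcal X=\mathcal X^\infty$ by \eqref{liouville}. We have
$D^\infty=(D^\flat)^{-1}$, $(C')^\infty=rU^\infty$ and
$(C^\flat)^\infty=rU^\flat$. Therefore \eqref{flat} gives
\[
\mathcal X^\infty=(rD^\flat U^\infty+D^\flat_t)(D^\flat)^{-1}-rU^\flat=0 .
\]
Hence $\cD=\diag(h,1)\,D\,\diag(h,1)^{-1}$ satisfies \eqref{darboux}.

\emph{Step 3: the poles are constant.} The polynomials $q\in K[\lambda]$
for which $q\cD$ is a polynomial in $\lambda$ form an ideal. It is not zero
by Proposition~\ref{prop:rational}. Let $q$ be its monic generator. By
\eqref{darboux}, both $q_x\cD$ and $q_t\cD$ are polynomials in $\lambda$.
Since $q_x$ and $q_t$ have lower degree than $q$, they vanish. So
$q\in\IC[\lambda]$.
\end{proof}

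\section{Relation to the hierarchy}

\subsection{Double Wronskian form}

Let $\cD$ be a Darboux matrix as in \eqref{darboux}, with $\deg q=N$. Write
\[
W_N=q\cD=\lambda^NI+\mathsf w_1\lambda^{N-1}+\dots+\mathsf w_N .
\]
Translate the coordinates so that everything is holomorphic near a point
with $x=t=0$. Let $\Psi^0$ be the fundamental solution of the linear
problem of the background with $\Psi^0=I$ on the line $x=t=0$. Define
$\mathsf g(\lambda,\eta)=W_N(\lambda;0,\eta,0)^{-1}$. This matrix is
rational in $\lambda$, and it is a ratio of quasi-polynomials in $\eta$.

Introduce the $2\times2N$ matrices
\begin{equation}\label{xij}
\xi_j=\oint\frac{d\lambda}{2\pi\ii}\,\lambda^j\,\Psi^0\cdot
(\mathsf g,\lambda\mathsf g,\dots,\lambda^{N-1}\mathsf g)
\big|_{\eta=y+\lambda t},
\end{equation}
where the contour encloses the zeros of $q$. Let $\Delta$ be the
determinant of the square matrix with block rows $\xi_0,\dots,\xi_{N-1}$.

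\begin{proposition}\label{prop:wronski}
We have $\Delta\ne0$, and the $\mathsf w_j$ are the unique solution of
\begin{equation}\label{cramer}
\xi_N+\mathsf w_1\xi_{N-1}+\dots+\mathsf w_N\xi_0=0 .
\end{equation}
Moreover $u=u^0-\mathsf w_1^{12}$, $v=v^0-\mathsf w_1^{21}$, and
$F=F^0\Delta$ up to a trivial factor.
\end{proposition}

\begin{proof}
Let $\Psi$ be the fundamental solution for $(U,C)$, normalized like
$\Psi^0$. The matrix $(W_N\Psi^0)^{-1}\Psi$ is killed by $\pa_x$ and
$\nabla$, so it equals $\mathsf g(\lambda,y+\lambda t)$. Thus
$W_N\Psi^0\mathsf g=\Psi$ is holomorphic inside the contour, which gives
\eqref{cramer}.

At $x=t=0$, the $(i,j)$ block of the matrix defining $\Delta$ is the
integral of $\lambda^{i+j}W_N^{-1}$. It is $0$ for $i+j<N-1$ and $I$ for
$i+j=N-1$. Hence $\Delta\ne0$.

Write $\cD=I+\cD_1\lambda^{-1}+\cdots$, where $\tr\cD_1=0$. The first terms
of \eqref{darboux} give the formulas for $u$ and $v$, and also
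\[
\pa_x\cD_1^{11}=(\rho^0-\rho)_{xx},\qquad
\pa_y\cD_1^{11}=(\rho^0-\rho)_{xy}.
\]
From $\pa_x\xi_j=\frac12\sigma\xi_{j+1}+V^0\xi_j$ and \eqref{cramer} we get
$(\log\Delta)_x=-\frac12\tr(\sigma\mathsf w_1)=-\cD_1^{11}$. Therefore
$\pa_x\log(F/F^0\Delta)$ depends only on $t$.
\end{proof}

For the zero background we have $\Psi^0=\ee^{\lambda x\sigma/2}$. In that
case \eqref{cramer} is the linear system of \cite[\S3.1]{KIT}, and $\Delta$
is a double Wronskian with constant, possibly multiple, eigenvalues. In
general the solution is determined by its background and by the double loop
$\mathsf g(\lambda,\eta)$. The function $\ee^\eta$ plays the role of the
second loop variable of the toroidal algebra.

\subsection{Extension to all times}

The flows \eqref{sato} commute \cite{Ta,KIT}, and their right sides are
polynomials in the $w_j$ and their $y$-derivatives. So a wave matrix with
coefficients in $\IF$ determines a unique solution of \eqref{sato} in
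formal power series in $x_2,x_3,\dots,y_2,y_3,\dots$ over $\IF$. That
solution satisfies the bilinear identity \cite[Theorem~1]{KIT}.
Accordingly, we say that a solution \emph{extends to the hierarchy} if it
has a wave matrix with coefficients in $\IF$.

\begin{theorem}\label{thm:ext}
A solution of \eqref{hirota} extends to the hierarchy if and only if it is
of type {\rm(A)} or {\rm(B)}.
\end{theorem}

\begin{proof}
\emph{Type {\rm(A)}.} The solution $(0,1,\varphi)$ has the wave matrix
\begin{equation}\label{triangular}
\begin{pmatrix}1&-\sum_{j\ge0}(\pa_x^j\varphi)\lambda^{-j-1}\\0&1
\end{pmatrix}.
\end{equation}
If $W$ is a wave matrix and $u\ne0$, then
\begin{equation}\label{step}
\hat W=T\,W\diag(-\lambda^{-1},-\lambda)
\end{equation}
is a wave matrix for the next solution in the chain. Indeed, equations
\eqref{wave} for $\hat W$ follow from Lemma~\ref{lem:toda}. The
normalization $\hat W=I+O(\lambda^{-1})$ follows from the relations
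$w_1^{12}=-u$ and $w_2^{12}+uw_1^{22}=-u_x$, which are part of
\eqref{wave}. The reflection acts on wave matrices by
$\lambda\mapsto-\lambda$ and conjugation with
$\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$.

In the other two types, $W^0\mapsto\cD W^0$ is a bijection between the wave
matrices of the background and those of the solution. It therefore suffices
to treat the backgrounds.

\emph{Type {\rm(B)}.} Let $\check W(x)=I+O(\lambda^{-1})$ solve the first
equation of \eqref{wave} for the potentials $\alpha(x),\beta(x)$. It is
obtained by a quadrature from the diagonalization in Lemma~\ref{lem:res}.
Put
\[
W^0=\diag(\ee^{ry},1)\,\check W(x+rt)\,\diag(\ee^{-ry},1).
\]
Then $W^0$ satisfies the first equation of \eqref{wave}, and
$\nabla W^0=rV^0W^0=C^0W^0$.

\emph{Type {\rm(C)}.} Let $W$ be a wave matrix of \eqref{bgC} with
coefficients in $\IF$. Equations \eqref{wave} give $w_1^{21}=-v^0$ and
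$\pa_yw_1^{11}=0$, so $w_1^{11}\in K$. At order $\lambda^{-1}$ the second
equation gives
\[
\pa_yw_2^{11}=\pa_tw_1^{11}+c\,u^0_y/u^0 .
\]
The right side has a simple pole at an exceptional prime. The
$y$-derivative of an element of $\IF$ never has a simple pole, so this is a
contradiction.
\end{proof}

The obstruction is thus the term $c\log\varrho$ in $w_2$. It occurs already
for smooth bounded solutions of \eqref{real}. For example,
\[
F=(Y^2+1)\,\ee^{X^2/2},\qquad G=(Y-\ii)^2\,\ee^{X^2/2},\qquad
u=\frac{Y-\ii}{Y+\ii}
\]
is of type (C).

\subsection{Reality condition}

\begin{corollary}\label{cor:real}
Let $F$ and $G$ be quasi-polynomials in $Y$ whose coefficients are analytic
in $(X,T)$ on a connected open subset of $\IR^2$. Let $F\neq0$ be real, and
suppose that
\[
(\ii D_T+D_XD_Y)\,G\cdot F=0,\qquad D_X^2F\cdot F=\pm2|G|^2 .
\]
Assume that $u=G/F\to0$ as $Y\to+\infty$ for all $(X,T)$ in some non-empty
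open set. Then the solution is a Darboux transform of $u=0$. It is
therefore a double Wronskian with constant eigenvalues, and it extends to
the hierarchy.
\end{corollary}

\begin{proof}
Complexify, with $x=-\ii X$ and $\tG=\mp\bar G$. Suppose first that
$J=\IZ$. Then $uv=f_1f_{-1}/f^2$, and the numerator and the denominator
have the same Newton polytope $2P$. Let $\delta$ be the largest value of
$\operatorname{Re}\gamma$ on $2P$, and let $j$ be the largest power of $y$
on that face. For generic $(X,T)$ and $y\to+\infty$,
\[
f^2=O(y^j\ee^{\delta y}),\qquad
f_1f_{-1}=y^j\ee^{\delta y}\bigl(\chi(y)+o(1)\bigr),
\]
where $\chi$ is a non-zero trigonometric polynomial. Since $\chi$ is almost
periodic, $|u|^2=|uv|$ does not tend to zero. This contradiction shows that
$J\ne\IZ$.

Complex conjugation preserves \eqref{toda} and maps $\tau_n$ to
$\pm\tau_{-n}$. So $J$ is symmetric, and hence finite. Thus $H_m=0$ for
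some $m$, which says that the Wronskian of
$\varphi,\dots,\pa_x^{m-1}\varphi$ vanishes. Consequently $\varphi=g/h$
satisfies a linear differential equation in $x$ with $x$-independent
coefficients.

For generic fixed $y$, the function $g(\cdot,y,\cdot)$ is then killed by a
non-zero element of $k[\pa_x]$. Each coefficient of the quasi-polynomial
$g$ is a linear combination of finitely many such functions. Hence
$q(\pa_x)\varphi=0$ for some non-zero $q\in k[\lambda]$.

It follows that \eqref{triangular} is rational in $\lambda$, with a
denominator in $k[\lambda]$ and determinant $1$. By \eqref{step}, the same
is true of a wave matrix $W$ of the given solution. Equations \eqref{wave}
are the equations \eqref{darboux} for $\cD=W$ and the zero background. The
poles of $W$ are constant by Step 3 of the proof of
Theorem~\ref{thm:main}(B) and (C). Now apply
Proposition~\ref{prop:wronski} and Theorem~\ref{thm:ext}.
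\end{proof}

\section{Concluding remarks}

Within the quasi-polynomial class, the constructions of \cite{KIT} turn out
to be exhaustive once a background is allowed. Type (A) consists of
determinants of the kind found by Sasa, Ohta and Matsukidaira \cite{SOM},
which \cite[\S3.2]{KIT} derives from the Atiyah--Ward ansatz. Types (B) and
(C) consist of double Wronskians over an explicit background. Except in
type (C), the three equations \eqref{hirota} already imply the whole
hierarchy.

The exponents $\gamma$ were assumed to be constant, and the theorem shows
that the eigenvalues are then constant as well. Breaking solitons, whose
eigenvalues are non-constant solutions of $\lambda_t=\lambda\lambda_y$, lie
outside our class. So do $\tau$-functions that are theta functions of $y$.
Lemma~\ref{lem:moving} is local and remains available in the latter case,
but the factorization in Proposition~\ref{prop:formal} would have to take
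line bundles into account. The corresponding classification for the
self-dual Yang--Mills equation is also left open.

\end{document}
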